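\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\X}{\mathsf X}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\I}{\mathsf I}

\title{Vortex Ring Quantum Nucleation to All Orders in the String Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We calculate the tunnelling exponent for the nucleation of a massive, charged vortex string at a point defect in a superflow of velocity $u$. We neither expand in the mass nor assume a shape for the string. At every subsonic velocity, the exponent for a ring in its ground state is $2\pi$ times the number of atoms in a ball whose radius we give in closed form. At small Mach number we prove that all other final states together lower this exponent by at most a relative amount of order $\exp(-c_s^2/u^2)$. The incompressible volume law is thus obtained without a circular ansatz, together with every power correction the string mass induces in it. The proof rests on a real, positive form of the Euclidean action and on the integrability of the string.
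\end{abstract}
\bigskip

Our subject is the tunnelling of a vortex string with mass and tension out of a point defect, under the action of the Magnus force. We determine the least action path among all shapes of the string and evaluate its action in closed form.

For an incompressible fluid, Volovik \cite{volovik} found that the exponent for a circular half ring at a small half sphere is proportional to the number of atoms in the volume spanned by the ring. Fischer \cite{fischer} described the vortex in a compressible fluid as a massive, elastic, charged string, and proposed to find the mass corrections to this exponent by perturbation theory. He later estimated their order of magnitude \cite{fischer2}. The effect of inertia on nucleation has been worked out for a vortex with one collective position, such as a point vortex near the edge of a film \cite{muirhead,sonin2}. The treatments of loops known to us prescribe their shape, or fix it by a static balance of forces \cite{volovik,fischer2,sonin}. The field-theoretic bounce of Kao and Lee \cite{kaolee} needs a spacelike current and does not apply to subsonic flow.

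We use the string action whose small-velocity expansion is the one of \cite{fischer},
\begin{equation}\label{NG}
S=-M_0c_s^2\int\! dt\,dl\,\sqrt{1-v_\perp^2/c_s^2}+S_M\,,\qquad
M_0c_s^2=\frac{m\rho_0\kappa^2}{4\pi}\,L\,.
\end{equation}
Here $dl$ is the line element, $v_\perp$ the transverse velocity, $\rho_0$ the number density, $\kappa=2\pi\hbar/m$, and $S_M$ the Kalb-Ramond (Magnus) coupling to the uniform fluid \cite{kalb,lundregge}. The vortex logarithm $L$ is held constant. As in the point vortex calculation of \cite{sonin2}, the defect supplies a vortex of zero size and does not act on it afterwards. Write the nucleation rate as $\exp(-B/\hbar)$, and put
\begin{equation}\label{B0}
\frac{B_0}{\hbar}=2\pi\rho_0\,\frac{4\pi}{3}R_0^3\,,\qquad
R_0=\frac{\kappa L}{4\pi c_s}\sqrt{\frac{2}{\gamma-1}}\,,\qquad
\gamma=\frac1{\sqrt{1-u^2/c_s^2}}\,.
\end{equation}
We will show the following, with tunnelling paths of arbitrary shape admitted.

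{\it For every $0<u<c_s$, the exponent for nucleating a ring in its ground state is exactly $B_0$. The exponent $B$ of the total rate, with all final states of the string included, satisfies}
\begin{align}
\left(1-4u^2/c_s^2\right)B_0&\le B\le B_0 &&\text{\it for } u<c_s/2\,,\label{res2}\\
\left(1-33\,e^{-1/[2(\gamma-1)]}\right)B_0&\le B\le B_0 &&\text{\it for all sufficiently small } u/c_s\,.\label{res3}
\end{align}
At fixed tension the mass is proportional to $c_s^{-2}$. Hence (\ref{res3}) gives the total exponent to all orders in the mass:
\begin{equation}\label{series}
\frac B\hbar\simeq\frac{\rho_0\kappa^3L^3}{3\pi u^3}
\left(1-\frac98\frac{u^2}{c_s^2}+\frac{15}{128}\frac{u^4}{c_s^4}+\dots\right).
\end{equation}

From now on $c_s=M_0=m\rho_0\kappa=1$. The unit of length is then $\Lambda=\kappa L/4\pi c_s$ and that of action is $2\pi\hbar\rho_0\Lambda^3$. We work in the rest frame of the fluid, with the defect moving along the $Z$ axis, and set $w=X+iY$ and $w\times w'={\rm Im}\,\bar ww'$. Co-ordinate subscripts denote derivatives, $\av{\cdot}$ is the average over $\sigma\in[0,2\pi]$, and $\|\cdot\|^2=\av{|\cdot|^2}$. In the conformal gauge $X^0=\omega t$ the string has energy $2\pi\omega$, and its Lagrangian divided by $2\pi$ is
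$$
\tfrac12\av{|w_t|^2+Z_t^2-|w_\sigma|^2-Z_\sigma^2+Z_t\,w\times w_\sigma-Z_\sigma\,w\times w_t}\,.
$$
The conserved momentum along the axis is $2\pi p$, with $p=\av{\Pi_Z}$, and the mass shell condition reads
\begin{equation}\label{H}
\tfrac12\av{\,|\Pi_w+\tfrac i2wZ_\sigma|^2+Z_\sigma^2+|w_\sigma|^2+(\Pi_Z-\tfrac12w\times w_\sigma)^2}=\tfrac12\omega^2 .
\end{equation}

The Magnus term makes the Euclidean action complex, so that in these variables there is no minimum principle. We therefore make the canonical transformation $\Pi_Z=\chi_\sigma$, $Z_\sigma=\Pi_\chi$, with $\chi-p\sigma$ periodic. This is the T-duality which exchanges a constant Kalb-Ramond field for the Heisenberg geometry \cite{kachru}. The first two terms in (\ref{H}) become a positive kinetic energy and the last two a potential. For a path in imaginary time $s$ we define
\begin{equation}\label{fg}
f=\chi_\sigma-\tfrac12w\times w_\sigma\,,\qquad g=\chi_s-\tfrac12w\times w_s\,,\qquad
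f_s-g_\sigma=-J\,,\quad J\equiv w_s\times w_\sigma\,.
\end{equation}
The kinetic energy and the height of the barrier are then
$$
K=\tfrac12\av{|w_s|^2+g^2}\,,\qquad V=\tfrac12\av{f^2+|w_\sigma|^2}-\tfrac12\omega^2 .
$$

The defect emits the pointlike state $w=0$, $Z_\sigma=0$ (cf.\ \cite{green}), which is uniform in $\chi$. It transfers no energy in its own frame, so that $\omega=up$. The many-dimensional WKB rule \cite{banks} gives
\begin{equation}\label{A}
B=4\pi\inf_{p>0}{\cal A}(p)\,,\qquad
{\cal A}(p)=\inf_{w(0,\sigma)=0}\ \int_0^\infty\!\big(K+\max(V,0)\big)\,ds\,.
\end{equation}
A path of finite action must approach the allowed region $V\le0$, and is otherwise unrestricted. Only the average of the gauge constraints is imposed in (\ref{A}). This can only lower the infimum, and the path which gives our upper bound obeys the constraints at every $\sigma$. Equation (\ref{A}) is the semiclassical definition of the exponent, and no further approximation enters the proofs.

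Expand $w=\sum w_ke^{ik\sigma}$, so that $\av f=p-\frac12\sum k|w_k|^2$. For $p\le1$ this gives $\av{f^2+|w_\sigma|^2}\ge p^2$, and there is no allowed region. For $p>1$ put $R^2=2(p-1)$ and $h=f-1$. Then $V=U-\varepsilon$, where
\begin{equation}\label{U}
\begin{gathered}
U=\tfrac12\av{h^2}+\tfrac12\sum k(k-1)|w_k|^2\ge0\,,\qquad
\varepsilon=\tfrac12(u^2p^2-2p+1)\,,\\
\av h=\tfrac12\Big(R^2-\sum k|w_k|^2\Big).
\end{gathered}
\end{equation}
The zeros of $U$ are the circular rings of radius $R$, which are the ground states at momentum $p$. Nucleation requires $\varepsilon\ge0$, that is,
$$
p\ge p_0=\frac{\gamma}{\gamma-1}=\frac{1+1/\gamma}{u^2}\,.
$$
A ground state ring is produced at $p=p_0$, where $R^2=R_0^2=2p_0/\gamma$. Larger $p$ correspond to excited strings.

For a circular path $w=r(s)e^{i\sigma}$, $\chi=p\sigma$, we have $g=0$, $h=\frac12(R^2-r^2)$ and $K+U=\frac12(r_s^2+h^2)$. The solution of $r_s=h$ is
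\begin{equation}\label{inst}
r=R\tanh(Rs/2)\,,\qquad \int_0^\infty(K+U)\,ds=\int_0^Rh\,dr=\tfrac13R^3 .
\end{equation}
Thus ${\cal A}(p_0)\le R_0^3/3$, which is $B\le B_0$. For the lower bounds we introduce
$$
F(\ell)=\inf_{w(0,\sigma)=0}\ \int_0^\ell(K+U)\,ds\,,
$$
with the end $s=\ell$ left free. This function depends on $p$ but not on $u$. It is nondecreasing, and
\begin{equation}\label{chernoff}
F(\ell)\le\tfrac13R^3\,,\qquad {\cal A}(p)\ge F(\ell)-\varepsilon\ell\quad\text{for every }\ell\,.
\end{equation}

The infimum $F(\ell)$ is attained, in the class $w\in H^1$, $\chi-p\sigma\in W^{1,3/2}$, $f,g\in L^2$. Indeed, along a minimizing sequence $w_s$, $g$ and $h$ are bounded in $L^2$, and by (\ref{U}) so is $w_\sigma$. A subsequence of $w$ converges weakly in $H^1$ and strongly in every $L^q$ with $q<\infty$. Hence $w\times\nabla w$ and $\nabla\chi$ converge weakly in $L^{3/2}$, and (\ref{fg}) survives in the limit. The integrand is a convex function of $(w_s,w_\sigma,g,h)$, so the limit is a minimizer.

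Varying $\chi$ gives $f_\sigma+g_s=0$, with $g=0$ at both ends. There is then a periodic function $\zeta$ with $\zeta_s=f$ and $\zeta_\sigma=-g$, which is the imaginary axial position of the string. Varying $w$ and using (\ref{fg}), we obtain
\begin{equation}\label{EL}
\begin{gathered}
\nabla^2w=i(\zeta_sw_\sigma-\zeta_\sigma w_s)\,,\qquad \nabla^2\zeta=-J\,,\\
w=\zeta=0\ \text{ at } s=0\,,\qquad w_s=\zeta_\sigma=0\ \text{ at } s=\ell\,.
\end{gathered}
\end{equation}
The solution extends across $s=0$ by odd reflection. It extends across $s=\ell$ with $w$ even and $\zeta-\zeta(\ell)$ odd. The right-hand sides of (\ref{EL}) are Jacobians of $H^1$ functions, so the solution is continuous by Wente's lemma \cite{wente}. A continuous weak solution of such a system is smooth and real analytic \cite{morrey}.

By (\ref{EL}), the function $(\zeta_s-i\zeta_\sigma)^2-(X_s-iX_\sigma)^2-(Y_s-iY_\sigma)^2$ is holomorphic in $s+i\sigma$. It is real at both ends of the cylinder, and is therefore constant. Its real part gives
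\begin{equation}\label{vir}
f^2+|w_\sigma|^2-|w_s|^2-g^2=\Omega^2\,,\qquad\text{whence}\qquad U(s)=K(s)+U(\ell)\,.
\end{equation}
Moreover, (\ref{EL}) shows that $\av{w_s-igw}$ is independent of $s$. It vanishes at $s=\ell$, so that
\begin{equation}\label{trans}
\av{w_s}=0\quad\text{at } s=0\,.
\end{equation}

We come to the central step. {\it A solution of {\rm(\ref{EL})} with $|\av h|<1$ at $s=\ell$ is circular: up to a rotation, $w=r(s)e^{i\sigma}$, $f=p-r^2/2$ and $g=0$.} To prove this we use the integrability of the string \cite{lundregge,zakharov}. With
$$
\X=\frac12\begin{pmatrix}i\zeta&w\\ \bar w&-i\zeta\end{pmatrix},\qquad
\I=\begin{pmatrix}i&0\\0&-i\end{pmatrix},
$$
the equations (\ref{EL}) read $\nabla^2\X=[\X_s,\X_\sigma]$. This is the compatibility condition of
\begin{equation}\label{lax}
\Psi_\sigma=\lambda(\X_s+\nu\X_\sigma)\Psi\,,\qquad
\Psi_s=\lambda(\nu\X_s-\X_\sigma)\Psi\,,\qquad \lambda=\frac1{1+\nu^2}\,.
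\end{equation}
The trace $\Delta(\lambda)$ of the monodromy around the string is thus independent of $s$. We compare the information on $\Delta$ supplied by the two ends.

At $s=0$ the first equation of (\ref{lax}) is $\Psi_\sigma=\lambda\X_s\Psi$. Evaluating (\ref{vir}) at $s=\ell$, where $\av f>0$, shows that $\Omega^2>0$. At $s=0$ we then have $f^2-|w_s|^2=\Omega^2$ and $\av f=p$, so that $f>|w_s|$. The matrix $-\I\X_s$ is therefore Hermitian and positive definite, and we have a self-adjoint periodic Dirac system. Define $n(\lambda)=\lim_{\sigma\to\infty}\varphi/\sigma$, the rotation number of $\Psi_1/\Psi_2=e^{i\varphi}$, where
\begin{equation}\label{pruefer}
\varphi_\sigma=\lambda\left[f+{\rm Im}\,(w_se^{-i\varphi})\right].
\end{equation}
We quote the following facts of Floquet theory \cite{floquet}. All zeros of $\Delta^2-4$ are real. The simple zeros are the ends of the gaps, the real intervals on which $|\Delta|>2$. The other zeros are double, and at them the monodromy is $\pm1$. The function $n(\lambda)$ is nondecreasing and takes integer values on the gaps, different gaps having different integers.

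At $s=\ell$ the matrix $\X_s=f\I/2$ is anti-Hermitian and $\X_\sigma$ is Hermitian. For $\lambda<0$ and for $\lambda\ge1$ the parameter $\nu$ is imaginary or zero. The monodromy is then unitary, and $|\Delta|\le2$. All gaps consequently lie in $0<\lambda<1$.

For $\nu=0$, both equations (\ref{lax}) preserve the circle $|\Psi_1/\Psi_2|=1$. The return maps of $\varphi$ at $s=0$ and $s=\ell$ are thus conjugate. At $s=\ell$ we simply have $\varphi_\sigma=f$, so $n(1)$ equals the value of $\av f$ there, which is less than $2$. Since $n>0$ for $\lambda>0$ by (\ref{pruefer}), there is at most one gap, and on it $n=1$.

A single gap determines the data at $s=0$, by an argument of the kind introduced by Hochstadt for Hill's equation \cite{hochstadt}. Write $1-\Delta^2/4=QD^2$, where $Q(\lambda)$ is a polynomial of degree $0$ or $2$ and $D(\lambda)$ is entire with simple zeros. Let $\M(\lambda,\sigma)$ be the monodromy based at $\sigma$. Its traceless part vanishes at the zeros of $D$. Therefore
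$$
\N=(\M-\Delta/2)/D
$$
is entire in $\lambda$, with $\det\N=Q$ and $\N_\sigma=\lambda[\X_s,\N]$.

A smooth periodic conjugation turns $\X_s$ into $\Omega\I/2$ and gives a Dirac system of standard form. Its large-$\lambda$ behaviour is
$$
\M=O(e^{\pi\Omega|{\rm Im}\lambda|})\,,\qquad
\Delta=2\cos(\pi\Omega\lambda+{\rm const})+O(|\lambda|^{-1}e^{\pi\Omega|{\rm Im}\lambda|})\,.
$$
On large circles passing midway between the zeros of the corresponding sine, we get $\N=O(|Q|^{1/2})=O(|\lambda|)$. By Liouville's theorem, $\N=\N_0+\lambda\N_1$. Near $\lambda=0$, (\ref{trans}) gives $\M=1+\pi p\lambda\I+O(\lambda^2)$, so that $\N_0=c_0\I$ with $c_0\ne0$. The $\lambda^2$ term of the equation for $\N$ gives $\N_1=c_1\X_s$, and $c_1$ is constant because $\det\N$ and $\det\X_s$ do not depend on $\sigma$. The term linear in $\lambda$ then reads
$$
c_1f_\sigma=0\,,\qquad c_1w_{s\sigma}=-2ic_0\,w_s\,.
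$$
If $c_1=0$, then $w_s=0$ and $f=\Omega$. In either case $f=p$ and $w_s=w_*e^{ik\sigma}$ at $s=0$, with $k$ an integer. If $w_*\ne0$, then $k\neq0$ by (\ref{trans}). Equation (\ref{pruefer}) now shows that $|\lambda p-k|<|\lambda w_*|$ is a gap with $n=k$. Hence $k=1$.

The Cauchy data of (\ref{EL}) at $s=0$ are thus invariant under a shift of $\sigma$ combined with the opposite rotation of $w$. The analytic solution which they determine has the same invariance. So $g=0$ and $w=r(s)e^{i\sigma}$, with $r_{ss}=(1-f)r$ and $r(0)=0$. The phase of $r$ is then constant and can be rotated away. This proves the statement.

For a circular minimizer, $F(\ell)$ is easily estimated. Let $r_m=\max|r|$. If $r_m\ge R$, the inequality $\frac12(r_s^2+h^2)\ge|r_sh|$ gives $F(\ell)\ge R^3/3$. Otherwise $h\ge\eta\equiv\frac12(R^2-r_m^2)>0$, and we use $\frac12(r_s^2+h^2-\eta^2)\ge|r_s|(h-\eta^2/h)$ to obtain
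$$
F(\ell)\ge\frac{\eta^2\ell}2+\int_0^{r_m}\!\Big(h-\frac{\eta^2}h\Big)dr
\ge\frac{R^3}3-\frac{\eta^2}R\Big(\frac43+\ln\frac{2R^2}\eta-\frac{R\ell}2\Big).
$$
The maximum over $\eta$ of the last term is $2e^{5/3}R^3e^{-R\ell}$, and $2e^{5/3}<11$. We conclude that
\begin{equation}\label{Fcirc}
F(\ell)\ge\tfrac13R^3-11R^3e^{-R\ell}\qquad\text{if a minimizer has } |\av h|<1 \text{ at } s=\ell\,.
\end{equation}
Now (\ref{vir}) implies $\ell\,U(\ell)\le F(\ell)\le R^3/3$, and $\av h^2\le2U$. The condition in (\ref{Fcirc}) therefore holds for all $\ell>2R^3/3$. Setting $\varepsilon=0$ in (\ref{chernoff}) and letting $\ell\to\infty$, we find
\begin{equation}
{\cal A}(p_0)=\tfrac13R_0^3\qquad\text{for every } 0<u<1\,.
\end{equation}
This is the ground state exponent (\ref{B0}).

For excited final states the term $\varepsilon\ell$ in (\ref{chernoff}) forbids taking $\ell$ so large. We first derive a cruder bound valid for all $p$, by the method of calibrations \cite{harvey}. Let $u<\frac12$ and choose
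$$
\sin\vartheta_0=2u\,,\qquad a=\frac{16}{3\tan\vartheta_0}\,,\qquad T=\frac a{\vartheta_0}\,.
$$
As functions of $r\ge0$, define
$$
\vartheta=\vartheta_0\max(1-r/a,0)\,,\qquad
\mu=\frac1r\int_0^r r'\tan\vartheta(r')\,dr'\,,\qquad
\psi=T\sin\vartheta\,,\qquad b=T\mu\cos\vartheta\,.
$$
For $r\le a$, the convexity of the tangent gives $\mu\le(r/2-r^2/3a)\tan\vartheta_0\le\frac3{16}a\tan\vartheta_0=1$. For $r>a$, $\mu$ decreases. Hence $0\le\mu\le1$ everywhere. Differentiation yields $b'+b/r-\psi=\mu\sin\vartheta$, while $\psi'=-\cos\vartheta$ for $r<a$ and $\psi'=0$ for $r>a$.

Take a minimizer for $\ell_0=T/\omega$, of whatever shape, and write $w=re^{i\theta}$, $y=r\theta_\sigma$ and $z=r\theta_s$. The functional $G(s)=\av{\psi f+by}$ is Lipschitz in $s$. By (\ref{fg}) and an integration by parts,
$$
G_s=\av{\psi'(fr_s-gr_\sigma)+(b'+b/r-\psi)J}\,,\qquad J=r_sy-r_\sigma z\,.
$$
With $j=1-s/\ell_0$, it follows that $-(jG)_s$ is the average of
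$$
f\,(\omega\sin\vartheta+jr_s\cos\vartheta)+\mu y\,(\omega\cos\vartheta-jr_s\sin\vartheta)
+jr_\sigma\,(\mu z\sin\vartheta-g\cos\vartheta)\,,
$$
where only the term $\mu y\omega$ is present for $r>a$. The first two brackets are the components of a rotated vector $(\omega,jr_s)$. The whole expression is therefore at most $\frac12(f^2+y^2+\omega^2+r_s^2+r_\sigma^2+z^2+g^2)$, whose average is $K+V+\omega^2$. We integrate from $0$ to $\ell_0$, using $G(0)=pT\sin\vartheta_0$ and $\vartheta_0\le\tan\vartheta_0$:
\begin{equation}\label{cal}
F(\ell_0)-\varepsilon\ell_0\ge T(p\sin\vartheta_0-\omega)=Tup\ge\frac{4p}{3u}\,(1-4u^2)\,.
\end{equation}
Since $\gamma-1\ge u^2/2$, we have $R_0\le2/u$, and so $R_0^3/3\le4p_0/3u$. Together with (\ref{chernoff}) and $p\ge p_0$, this proves (\ref{res2}).

To obtain (\ref{res3}), we show that for large $R$ the circular minimizer takes over already at some $\ell\le R/2$. All $O$-symbols below are uniform as $R\to\infty$. Because $F$ does not depend on $u$, we may use (\ref{cal}) at the velocity $\sqrt{2p-1}/p=(2/R)[1+O(R^{-2})]$, for which $\varepsilon=0$. This gives
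$$
\ell_0=R/3+O(1/R)\,,\qquad F(\ell_0)\ge R^3/3-O(R)\,.
$$
So $F$ increases by only $O(R)$ between $\ell_0$ and $R/2$. Divide this range into steps of length $\delta=R^{-1/2}$. At least one step, $[\ell-\delta,\ell]$, has an increment $O(\delta)$. Take a minimizer for this $\ell$ and put ${\cal L}=K+U$. Its restriction to $[0,\ell-\delta]$ has action at least $F(\ell-\delta)$, whence
\begin{equation}\label{window}
\int_{\ell-\delta}^\ell{\cal L}\,ds=O(\delta)\,,\qquad U(\ell)=O(1)\,.
\end{equation}
The second estimate follows from the first by (\ref{vir}).

Split $w=w_1e^{i\sigma}+w^\perp$ and let $A=\frac12\sum_{k\ne1}k|w_k|^2$. From (\ref{U}) we have $\|w^\perp_\sigma\|^2\le4U$ and $|A|\le U$, and therefore $|A_s|\le\|w_s\|\,\|w^\perp_\sigma\|\le2{\cal L}$. Equation (\ref{U}) and the first Fourier component of (\ref{EL}) give
$$
\av h=\tfrac12(R^2-|w_1|^2)-A\,,\qquad
(w_1)_{ss}=-\av h\,w_1+i\av{(hw^\perp_\sigma+gw_s)e^{-i\sigma}}=-\av h\,w_1+O({\cal L})\,.
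$$
Let $h_\ell$ be the value of $\av h$ at $s=\ell$, and rotate so that $w_1(\ell)=R_1>0$. By (\ref{window}), $h_\ell=O(1)$ and $R_1=R+O(1/R)$. Also, $w_1$ and $A$ vary by only $O(\delta)$ over the step. On the step, the function $v=h_\ell+R_1(R_1-{\rm Re}\,w_1)$ thus obeys $v=O(\sqrt R)$ and $\av h=v+O(\delta)$. Consequently
$$
v_{ss}=R_1^2v+O(R^2\delta+R{\cal L})\,,\qquad v(\ell)=h_\ell\,,\qquad v_s(\ell)=0\,.
$$
We solve by variation of constants, using $\sinh R_1(\delta-t)\le e^{-R_1t}\cosh R_1\delta$ and (\ref{window}):
$$
v(\ell-\delta)=[\,h_\ell+O(\delta)\,]\cosh R_1\delta\,.
$$
The left-hand side is $O(\sqrt R)$, whereas the hyperbolic cosine grows like $e^{\sqrt R}$. Hence $h_\ell=O(\delta)$. For large $R$, then, (\ref{Fcirc}) applies at this $\ell$, which exceeds $R/4$. Using $F(R/2)\ge F(\ell)$ in (\ref{chernoff}), we arrive at
\begin{equation}\label{final}
{\cal A}(p)\ge\tfrac13R^3-\tfrac12\varepsilon R-11R^3e^{-R^2/4}\,.
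\end{equation}

Let $u$ now be small, so that $R\ge R_0$ is large. For $p_0\le p\le1.1\,p_0$ we have $u^2p-1\le1.2$, and hence $\varepsilon\le0.12\,p_0\le0.06\,\gamma R^2$. Therefore
$$
\frac d{dp}\Big(\frac{R^3}3-\frac{\varepsilon R}2\Big)
=R-\frac{(u^2p-1)R}2-\frac\varepsilon{2R}\ge(0.4-0.03\gamma)R>0\,.
$$
On this range the right-hand side of (\ref{final}) is thus smallest at $p_0$, where it equals $\frac13R_0^3(1-33e^{-R_0^2/4})$. For $p\ge1.1\,p_0$ and $u^2\le1/44$, (\ref{cal}) gives ${\cal A}(p)\ge R_0^3/3$ directly. As $R_0^2/4=1/[2(\gamma-1)]$, this completes the proof of (\ref{res3}).

The results carry over to a string whose ends slide on a plane wall $Y=0$ containing the defect. Reflection in the wall turns any path of that string into a closed one with twice the action, and the instanton (\ref{inst}) is itself symmetric under this reflection. All exponents are therefore halved. For $c_s\to\infty$ at fixed tension we recover $2\pi\rho_0(2\pi/3)R_0^3$ with $R_0=\kappa L/2\pi u$, the half ring exponent of \cite{volovik} (see also Eq.~(25) of \cite{fischer2}). The volume law keeps its form at finite mass, and only the radius of the nucleated ring changes.

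It matters that the square root in (\ref{NG}) was not expanded, because the radial and axial velocities under the barrier are large. A first-order estimate for a circular ring, not needed for the proofs, shows the size of the effect. The squared radial momentum under the barrier is $f^2+r^2-\omega^2$ for (\ref{NG}), but $f^2+2r(r-\omega)$ for the quadratic Hamiltonian of \cite{fischer}. The difference $(\omega-r)^2$ adds about $\int_0^{R_0}dr\,(R_0-r)/(R_0+r)=(2\ln2-1)R_0$ to ${\cal A}$. This would shift the coefficient $-9/8$ in (\ref{series}) by $\frac34(2\ln2-1)$. The higher powers of the velocity thus contribute already to the first mass correction.

For the same reason, care is needed in comparing with experiments on intrinsic nucleation in He II \cite{ihas}. The instanton evolves at the cyclotron frequency of the string. There the retarded interaction through phonons and the structure of the core, both absent from (\ref{NG}) (cf.\ \cite{horn}), can alter the corrections to the leading term. The series (\ref{series}) is exact for the massive charged string, and we do not claim it for the microscopic liquid. We have not calculated the prefactor, nor the numerical value of the Mach number below which (\ref{res3}) holds. Above that value the ground state exponent remains exact and bounds the total exponent from above, with (\ref{res2}) as the lower bound up to half the speed of sound.

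\end{document}
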